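# Policy iteration converges geometrically when the control enters the volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Howard's policy iteration converges globally at a geometric rate for uniformly elliptic control problems with controlled volatility. The result holds in every dimension, for every horizon or discount rate, and with no smallness assumption. It covers entropy-regularized problems and constrained problems with a strongly concave Hamiltonian. We prove the same rate for the adjoint policy iteration of Huh, Kim and Jeong, and we remove both unverified hypotheses from their convergence theorem for CRRA portfolios. The main tool is a two-sided comparison between occupation measures of mutually singular diffusions, which replaces Girsanov's theorem.

## 1. Previous results and what is new

Controlled volatility creates two obstacles for policy iteration. The improved policy depends on the Hessian of the last value function, so the iterates have no evident uniform regularity. Also, different policies induce mutually singular laws.

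For **Howard's algorithm**, the best previous results we know are these.

- For drift control, Kerimkulov, Šiška and Szpruch [2] proved exponential convergence. Huang, Wang and Zhou [3] treated entropy regularization and described the controlled-diffusion case as largely open.
- Ma, Wang and Zhang [4] obtained super-exponential rates for drift control. They treated controlled diffusion in dimension one on an infinite horizon.
- Tran, Wang and Zhang [5] proved convergence for small diffusion control and large discount. Yu, Du and Tang [7] recently obtained rates for a proximal variant under assumptions of this type.
- Miao [6] proved convergence for measurable data on bounded domains. The dimension is one, or the diffusion matrices are proportional to a fixed field or close to scalar. Rates are obtained for special one-dimensional models.

Local superlinear convergence is known under the Cordes condition [20]. Possamaï and Tangpi [8] treat controlled volatility with a different algorithm.

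For **adjoint iterations**, linear rates were known for uncontrolled diffusion under conditions on the parameters [9], and for linear dynamics with sufficiently convex costs [10]. Huh, Kim and Jeong [1] study the iteration built from the first and second adjoints. In general they prove only a local consistency estimate, which excludes switching of the active constraints. For CRRA portfolios they prove convergence without a rate, under two hypotheses on the iterates that they test numerically.

We prove four results.

1. Howard's algorithm converges geometrically with controlled volatility (Theorem 1).
2. Occupation measures of elliptic Itô processes satisfy a two-sided comparison (Theorem 2).
3. The general adjoint iteration of [1] converges geometrically to the global optimum, across switching surfaces and without convexity in the state (Theorem 3).
4. The CRRA iteration of [1] converges unconditionally, at a factorial rate for full steps (Theorem 4).

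## 2. Setting and main statements

Let $Q=[0,T]\times\mathbb R^d$ and $z=(t,x)$. We maximize
$$\mathbb E\Big[\int_t^T\ell(s,X_s,\alpha_s)\,ds+g(X_T)\Big],\qquad dX_s=b(s,X_s,\alpha_s)\,ds+\sigma(s,X_s,\alpha_s)\,dW_s,$$
over controls with values in a Borel space $A$.

Put $\mathcal D\phi=(D\phi,D^2\phi)$ and $c=(b,\frac12\sigma\sigma^\top)$, so that the generator is $c\cdot\mathcal D$. For $\nu\in(0,1]$ let
$$\mathcal K_\nu=\{(b,S):|b|\le\nu^{-1},\ \nu\,\mathrm{Id}\le S\le\nu^{-1}\mathrm{Id}\}.$$
"Hölder" means bounded and uniformly Hölder continuous with some exponent. Let $\mathcal C$ be the class of $\phi$ for which $\phi,\partial_t\phi,\mathcal D\phi$ are Hölder. The data and the Hamiltonian $H(z,\xi)=\sup_a\{c(z,a)\cdot\xi+\ell(z,a)\}$ are Borel. For a policy $u:Q\to A$ write $c^u=c(\cdot,u(\cdot))$, and similarly for other functions.

**(H1)** We have $c(z,a)\in\mathcal K_\nu$. The equation $\partial_tV+H(z,\mathcal DV)=0$, $V(T)=g$, has a solution $V\in\mathcal C$, and a Borel policy $u^*$ attains the supremum.

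By verification, $V$ is the value function. Set $c^*=c^{u^*}$ and define the optimality gap
$$\Delta(z,a)=-\partial_tV-c(z,a)\cdot\mathcal DV-\ell(z,a)\ge0 .$$

**(H2)** The function $c^*$ is Hölder, and $\Delta(z,a)\ge\mu|c(z,a)-c^*(z)|^2$ for some $\mu>0$.

**(H3)** If $a$ attains $H(z,\xi)$, then $\ell(z,a)\ge-K\log(2+|\xi|)$. This is automatic for bounded $\ell$.

A Borel policy $u$ is *regular* if $\ell^u$ is bounded and
$$\partial_tV^u+c^u\cdot\mathcal DV^u+\ell^u=0,\qquad V^u(T)=g,$$
has a bounded continuous solution in $W^{1,2}_{d+1,\mathrm{loc}}([0,T)\times\mathbb R^d)$. This asks only that the policy can be evaluated; no bound on derivatives is assumed. Define
$$\mathrm{Adv}^u(z,a)=\partial_tV^u+c(z,a)\cdot\mathcal DV^u+\ell(z,a),\qquad \mathcal R^u=\sup_a\mathrm{Adv}^u(\cdot,a)\ge0 .$$
A *Howard sequence* is a sequence of regular policies such that $u_{k+1}(z)$ maximizes $\mathrm{Adv}^{u_k}(z,\cdot)$ almost everywhere.

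A *weight* is a smooth positive probability density $\rho$ with $|D\log\rho|\le1$ and $\|D^2\log\rho\|_{\rm op}\le1$. An example is $\rho_y\propto\exp(-\sqrt{1+|x-y|^2})$. Put
$$\langle f\rangle_t=\int_t^T\!\!\int f\rho\,dx\,ds,\qquad\langle f\rangle=\langle f\rangle_0,\qquad\mathcal E(u)=\int(V-V^u)(0,x)\rho(x)\,dx .$$
Throughout, $p=d+3$. Constants depend on the data. They do not depend on the policy, the weight or the starting time.

**Theorem 1.** Assume (H1).

**(a)** Under (H2) and (H3), there are $C$ and $q<1$ such that every Howard sequence satisfies $\mathcal E(u_{k+2})\le q\,\mathcal E(u_k)$ and
$$\|V-V^{u_k}\|_\infty+\langle|c^{u_k}-c^*|^2\rangle\le C\big(1+\|V-V^{u_0}\|_\infty\big)q^k .$$

**(b)** Assume (H2), let $\ell$ be bounded, and fix $\theta\in(0,1]$. There are $C$ and $q<1$ with the following property. If $u,v$ are regular, $\epsilon:Q\to[0,1]$ is Borel, and $\mathrm{Adv}^u(\cdot,v)\ge\theta(\mathcal R^u\wedge1)-\epsilon$, then
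$$\mathcal E(v)\le q\,\mathcal E(u)+C\langle\epsilon\rangle .$$

**(c)** If $\ell$ is bounded, then even without (H2) every Howard sequence satisfies $\|V-V^{u_k}\|_\infty\le Ck^{-\gamma}$ for some $\gamma>0$.

The same statements hold on an infinite horizon for every positive discount rate (Section 6). Part (b) allows partial and inexact improvement, with errors that need only be small on average.

### Examples

Suppose that $c\in\mathcal K_\nu$, $g\in\mathcal C$, $H(\cdot,0)$ is bounded, and the Hölder seminorms of $c(\cdot,a)$ and $\ell(\cdot,a)$ are bounded uniformly in $a$. Then $V\in\mathcal C$ exists by (T4) below. Moreover, the inequality in (H2) already implies that $c^*$ is Hölder, because
$$\mu|c(z,u^*(z'))-c^*(z)|^2\le\Delta(z,u^*(z'))-\Delta(z',u^*(z'))\le C|z-z'|^\alpha .\tag{1}$$

*Entropy regularization.* Let $U$ be a compact metric space with a probability measure $\pi_0$ satisfying $\pi_0(B_r)\ge\delta r^n$ for all balls of radius $r\le1$. Let $c_0\in\mathcal K_\nu$ and $\ell_0$ be Hölder in $z$ and Lipschitz on $U$, uniformly. Actions are probability measures $\pi$ of finite relative entropy, and
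$$c=\int c_0\,d\pi,\qquad\ell=\int\ell_0\,d\pi-\tau\,\mathrm{KL}(\pi|\pi_0),\qquad\tau>0 .$$
Then $\Delta(z,\pi)=\tau\,\mathrm{KL}(\pi|u^*(z))$, so Pinsker's inequality gives (H2). The maximizer for $H(z,\xi)$ is a Gibbs measure. Its density is at most $C(1+|\xi|)^n$: restrict the normalizing integral to a ball of radius $(1+|\xi|)^{-1}$, as in [3, 6]. This gives (H3).

*Strongly concave Hamiltonians.* Let $A$ be compact and convex, and let $c,\ell$ be Lipschitz in $a$. Suppose that $a\mapsto c\cdot\mathcal DV+\ell$ is uniformly strongly concave. Then $\Delta\ge\mu'|a-u^*|^2$, so (H2) holds whether or not constraints bind. It suffices that $c$ be affine and $\ell$ strongly concave in $a$.

In the entropy case and in the affine case, the greedy coefficients are Hölder in $(z,\xi)$ for bounded $\xi$. If $c^{u_0}$ and $\ell^{u_0}$ are Hölder, Schauder theory therefore gives $V^{u_k}\in\mathcal C$ for every $k$. In these cases Theorem 1(a) holds under assumptions on the data alone.

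### The occupation comparison

A *process* starting at time $t$ is an Itô process $dX=b_s\,ds+\sqrt{2S_s}\,dW$ on $[t,T]$, on any filtered space, with progressive $c_s=(b_s,S_s)\in\mathcal K_\nu$. For a Hölder function $c^*:Q\to\mathcal K_\nu$, put
$$X[f]=\mathbb E\int_t^Tf(s,X_s)\,ds,\qquad I(X)=\mathbb E\int_t^T|c_s-c^*(s,X_s)|^2ds .$$

**Theorem 2.** There are constants $C,\kappa$ such that, for every process with $X_t\sim\rho$, every $\eta\in(0,1]$ and every Borel $f$,
$$X[f]\le C\langle f+\eta^{1-p}f^p\rangle_t+\eta I(X)\qquad\text{if }f\ge0,\tag{U}$$
$$\langle f\rangle_t\le C\eta^{-\kappa}X[f]+\eta I(X)\qquad\text{if }0\le f\le1 .\tag{L}$$

These inequalities take the place of the bounded density ratio assumed in discrete analyses such as [11]. Two features matter. They are linear in the measure of a set, and the coefficient of $I(X)$ can be made arbitrarily small.

## 3. Classical tools

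**(T1) Krylov's theory** [12, Ch. 2]. For each Borel $c:Q\to\mathcal K_\nu$ and each initial law, there is a process with $c_s=c(s,X_s)$. We write $X^u$ for one with $c=c^u$. Every process satisfies $X[|f|]\le C\|f\|_{L^{d+1}}$, and Itô's formula holds in $W^{1,2}_{d+1,\rm loc}$.

We use two consequences. Let $\phi$ in this class be bounded and continuous, with $\phi(T)=0$. By localization and monotone convergence,
$$\mathbb E\phi(t,X_t)=X[-(\partial_t+c\cdot\mathcal D)\phi]\tag{2}$$
whenever the integrand is bounded above or below. Next, if $X_t=y$, then
$$X[|f|]^p\le C\int_Q|f|^pe^{-2|x-y|}\,dz .\tag{3}$$
To see this, write $|f|=(|f|e^{-2|x-y|/p})\,e^{2|x-y|/p}$. Apply Hölder's inequality with exponent $p/(d+1)$, Krylov's estimate, and the exponential moments of $X_s-y$.

**(T2) Lower bound for occupation times** [13, Thm. 3.1]. Let $B$ be a cube of side $r\le\sqrt T$, and let $E\subset Q\cap([s+r^2,s+8r^2]\times B)$ be Borel. On $\{X_s\in B\}$,
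$$\mathbb E\Big[\int_s^T1_E(s',X_{s'})\,ds'\,\Big|\,\mathcal F_s\Big]\ge C^{-1}r^2\big(|E|/r^{d+2}\big)^\kappa .$$
The cited theorem treats $X_0=0$ and $E\subset(1,2)\times B_1$. For the form above, split $[r^2,8r^2]$ into three intervals $[R^2,2R^2]$ and rescale.

**(T3) Linear theory.** The diffusion $X^*$ with Hölder coefficients $c^*$ has two-sided Gaussian density bounds [18]. Since $\rho(x)/\rho(y)\le e^{|x-y|}$, for $X^*_0\sim\rho$ and $f\ge0$ we get
$$C^{-1}\langle f\rangle\le X^*[f]\le C\langle f\rangle .$$
For $w\in\mathcal C$ with $w(T)=0$, the $W^{1,2}_2$ estimate [17, Ch. IV], applied to $w\sqrt\rho$, gives
$$\langle|\mathcal Dw|^2\rangle\le C\langle|\partial_tw+c^*\cdot\mathcal Dw|^2\rangle .$$

**(T4) Evans–Krylov–Safonov theorem** [15, 16]. Under the conditions in the first sentence of the Examples, the Bellman equation has a solution in $\mathcal C$.

**(T5) Caffarelli–Wang estimate** [15], in the form of [14, Lemma 3.4] with $\tau_0=0$. Let $F(z,\xi)$ be convex in $\xi$, with $\nabla_\xi F\in\mathcal K_\nu$, $F(z,0)=0$ and
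$$|F(z,\xi)-F(z',\xi)|\le K|z-z'|^\alpha|\xi| .$$
For the cylinders $C_r=[t,t+r^2)\times B_r(y)$ and $w\in W^{1,2}_p(C_2)$,
$$\|\mathcal Dw\|_{L^p(C_1)}\le C\|\partial_tw+F(\cdot,\mathcal Dw)\|_{L^p(C_2)}+C\sup_{C_2}|w| .$$

## 4. Proof of Theorem 2

The constants above are uniform over horizons at most $T$, so we may take $t=0$.

**Step 1. An auxiliary Bellman equation.** Define
$$F(z,\xi)=\max_{c\in\mathcal K_\nu}\{c\cdot\xi-|c-c^*(z)|^2\}.$$
The maximizer $\hat c=\nabla_\xi F$ is the projection of $c^*+\xi/2$ onto $\mathcal K_\nu$. Hence $|\hat c-c^*|\le|\xi|/2$. The derivative of the maximum with respect to $c^*$ is $2(\hat c-c^*)$. Therefore
$$0\le F(z,\xi)-c^*(z)\cdot\xi\le\tfrac14|\xi|^2,\qquad|F(z,\xi)-F(z',\xi)|\le|c^*(z)-c^*(z')|\,|\xi| .\tag{4}$$

Let $h\in C_c^\infty((0,T)\times\mathbb R^d)$, of either sign. By (T4) there is $w\in\mathcal C$ with
$$\partial_tw+F(z,\mathcal Dw)+h=0,\qquad w(T)=0 .$$
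We have $F(z,\mathcal Dw)=\tilde c\cdot\mathcal Dw$, where $\tilde c=\int_0^1\hat c(z,s\mathcal Dw)\,ds\in\mathcal K_\nu$. By (2) and (3), $w$ vanishes near $T$ and
$$|w(t,y)|^p\le C\int_Q|h|^pe^{-2|x-y|}dz .$$
Extend $w$ by zero and $c^*$ constantly past $T$. By (4), we may apply (T5) on finitely many time intervals, which gives
$$\int_0^T\!\!\int_{B_1(y)}|\mathcal Dw|^p\le C\int_Q|h|^pe^{-2|x-y|}dz .$$
Integrating against $\rho(y)\,dy$ yields $\langle|\mathcal Dw|^p\rangle\le C\langle|h|^p\rangle$.

**Step 2. A quadratic estimate.** Let $\Theta=F(\cdot,\mathcal Dw)-c^*\cdot\mathcal Dw$. Then $0\le\Theta\le|\mathcal Dw|^2/4$ and $\partial_tw+c^*\cdot\mathcal Dw=-h-\Theta$. By (T3),
$$\langle|\mathcal Dw|^2\rangle\le C\langle h^2\rangle+C\langle|\mathcal Dw|^4\rangle .$$
Since $p\ge4$, we have $s^4\le\varepsilon s^2+C_\varepsilon s^p$. Absorbing the first term and using Step 1,
$$\langle|\mathcal Dw|^2\rangle\le C\langle h^2+|h|^p\rangle .$$
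Formula (2) for $X^*$ and (T3) now give
$$\int w(0,x)\rho\,dx=X^*[h+\Theta]\le X^*[h]+C\langle h^2+|h|^p\rangle .\tag{5}$$

**Step 3. The upper bound and a first lower bound.** Take any process, with any starting time $t$ and any initial law. By definition, $F\ge c_s\cdot\mathcal Dw-|c_s-c^*|^2$. Itô's formula gives
$$X[h]\le\mathbb Ew(t,X_t)+I(X).\tag{6}$$
For $X_0\sim\rho$, combine this with (5):
$$X[h]\le X^*[h]+C\langle h^2+|h|^p\rangle+I(X).\tag{7}$$
The three measures in (7) are finite. By density in $L^p$ of their sum, (7) holds for all bounded Borel $h$.

Take $h=f/\eta$, and use (T3) and $s^2\le s+s^p$. This proves (U), with monotone convergence for unbounded $f$.

Next take $h=-s1_E$ with $0<s\le1$. Then
$$sC^{-1}\langle1_E\rangle\le sX[1_E]+Cs^2\langle1_E\rangle+I(X).$$
Fixing a small $s$, we obtain for all Borel $E$
$$\langle1_E\rangle\le C\big(X[1_E]+I(X)\big).\tag{8}$$

**Step 4. Making the coefficient of $I$ small.** We apply (8) to a much larger set, built by a Calderón–Zygmund decomposition with a time lag, in the spirit of Krylov and Safonov.

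Let $r_n=2^{-n}\sqrt{T/8}$ for $n\ge0$. A *box* is a set $\Pi=[jr^2,(j+1)r^2)\times B$, where $r=r_n$ and $B$ is a half-open cube of the lattice $r\mathbb Z^d$. Call it a *root* if $2\le j\le7$. The roots tile $(0,T)\times\mathbb R^d$, and each box splits into $2^{d+2}$ children.

Fix $E$ and $\theta\in(0,1)$. Among boxes contained in a root, select the maximal ones with $|E\cap\Pi|>\theta|\Pi|$. They are disjoint, and they cover $E$ up to a null set by Lebesgue differentiation.

If a selected box $\Pi$ is a root, then (T2) at time $0$ gives
$$X[1_{E\cap\Pi}]\ge C^{-1}\theta^\kappa r^2\int_B\rho=C^{-1}\theta^\kappa\langle1_\Pi\rangle .\tag{9}$$

Suppose it is not a root. Its parent has density at most $\theta$, and $\rho$ varies by a bounded factor on $\Pi$. Hence
$$\langle1_{E\cap\Pi}\rangle\le C\theta\langle1_\Pi\rangle .\tag{10}$$
Let $\Pi^-=\Pi-(2r^2,0)$, which lies in $Q$. For each time $s$ of $\Pi^-$, (T2) gives $X[1_{E\cap\Pi}]\ge C^{-1}\theta^\kappa r^2\,\mathbb P(X_s\in B)$. Averaging over $s$,
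$$X[1_{\Pi^-}]\le C\theta^{-\kappa}X[1_{E\cap\Pi}].\tag{11}$$

Let $O$ be the union of the selected non-root boxes, and let $O^-$ be the union of their shifts. Summing (11) gives $X[1_{O^-}]\le C\theta^{-\kappa}X[1_E]$.

We also have $\langle1_O\rangle\le5\langle1_{O^-}\rangle$. Indeed, fix $x$. The time interval of each box over $x$ lies in the concentric fivefold dilate of its shifted interval. It therefore lies in the fivefold dilate of a connected component of the $x$-section of $O^-$.

Now combine (9), (10), and (8) for $O^-$:
$$\langle1_E\rangle\le C\theta^{-\kappa}X[1_E]+C\theta\big(X[1_{O^-}]+I(X)\big)\le C\theta^{-\kappa}X[1_E]+C\theta I(X).$$
Taking $\theta=\eta/C$ proves (L) for indicators. Apply this to $E=\{f>s\}$ and integrate over $s\in(0,1)$. ∎

## 5. Proof of Theorem 1

Processes start at time $0$ with law $\rho$. For regular $u$, put $e^u=V-V^u$. By the definitions,
$$-(\partial_t+c(z,a)\cdot\mathcal D)e^u=\Delta(z,a)+\mathrm{Adv}^u(z,a).\tag{12}$$
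Let $v$ be regular with $\mathrm{Adv}^u(\cdot,v)$ bounded below. Then (2) gives
$$\mathcal E(u)=X^u[\Delta^u],\qquad\mathcal E(u)-\mathcal E(v)=X^v[\mathrm{Adv}^u(\cdot,v)].\tag{13}$$
Starting from a point instead and using (3),
$$e^u\ge0,\qquad e^u(t,y)^p\le C\langle(\Delta^u)^p\rangle\quad\text{for }\rho=\rho_y .\tag{14}$$
Under (H2), equation (13) and then (L) with $\eta=1$ give
$$\mu I(X^u)\le\mathcal E(u),\qquad\langle\Delta^u\wedge1\rangle\le C\mathcal E(u).\tag{15}$$

**Lemma A (the truncated residual controls the regret).** Under (H1) and (H2), for regular $u$ and $\Lambda\ge1$,
$$\mathcal E(u)\le C\Lambda^p\langle\mathcal R^u\wedge1\rangle+C\langle(\Delta^u)^p1_{\{\Delta^u>\Lambda\}}\rangle .$$

*Proof.* Let $E=\{\mathcal R^u>1\}$. Let $X$ use the action $u$ on $E$ and the action $u^*$ off $E$. With these actions, the right side of (12) equals $\Delta^u$ on $E$ and is at most $\mathcal R^u$ off $E$. By (2),
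$$\mathcal E(u)\le X[\Delta^u1_E+\mathcal R^u1_{E^c}].\tag{16}$$
Also $I(X)\le C_0X[1_E]$, where $C_0=(\operatorname{diam}\mathcal K_\nu)^2$. Set $f=(\Delta^u+C_0)1_E+\mathcal R^u1_{E^c}$. By (U) with $\eta=1$,
$$\mathcal E(u)\le X[f]-I(X)\le C\langle f+f^p\rangle .$$
Finally, $f+f^p\le C\Lambda^p(\mathcal R^u\wedge1)+C(\Delta^u)^p1_{\{\Delta^u>\Lambda\}}$. ∎

**Proof of (b).** Here $\Delta$ is bounded, so Lemma A gives $\mathcal E(u)\le C\langle\mathcal R^u\wedge1\rangle$. Apply (L) to $X^v$ with a small fixed $\eta$, and use (15). For some $N\ge1$,
$$\mathcal E(u)\le N X^v[\mathcal R^u\wedge1]+\tfrac14\mathcal E(v).$$
By (13) and the hypothesis,
$$\theta X^v[\mathcal R^u\wedge1]\le\mathcal E(u)-\mathcal E(v)+X^v[\epsilon].$$
Put $M=N/\theta$. By (U) and (15), $MX^v[\epsilon]\le C\langle\epsilon\rangle+\frac14\mathcal E(v)$. These three inequalities give
$$(M-\tfrac12)\mathcal E(v)\le(M-1)\mathcal E(u)+C\langle\epsilon\rangle .\qquad∎$$

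For unbounded $\ell$ we need a tail estimate. Its proof uses the perturbation of the operator by which Krylov [13] proves F.-H. Lin's $W^{2,\varepsilon}$ estimate. Enlarge $\kappa$ so that Theorem 2 also holds for $\mathcal K_{\nu/2}$.

**Lemma B.** Under (H1) and (H2), for regular $u$ and $\lambda\ge1$,
$$\langle1_{\{|\mathcal De^u|>\lambda\}}\rangle\le C\lambda^{-1/(1+\kappa)}\mathcal E(u).$$

*Proof.* Let $E=\{|\mathcal De^u|>1\}$, and let $X$ have coefficients
$$\tilde c=c^u-\frac\nu2\,\frac{\mathcal De^u}{|\mathcal De^u|}1_E\in\mathcal K_{\nu/2}.$$
By (12) and (2),
$$\mathcal E(u)=X\big[\Delta^u+\tfrac\nu2|\mathcal De^u|1_E\big].$$
Since $|\tilde c-c^*|^2\le2\Delta^u/\mu+1_E$, it follows that $I(X)\le C\mathcal E(u)$. It also follows that $X[1_{\{|\mathcal De^u|>\lambda\}}]\le C\mathcal E(u)/\lambda$. Apply (L) with $\eta=\lambda^{-1/(1+\kappa)}$. ∎

**Proof of (a).** Use the subscript $k$ for quantities associated with $u_k$. By (13),
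$$\mathcal E_k-\mathcal E_{k+1}=X^{u_{k+1}}[\mathcal R_k]\ge0 .\tag{17}$$
By (H3) and $V\in\mathcal C$, we have $\Delta_{k+1}\le C\log(2+|\mathcal De_k|)$. Lemma B then gives $\langle1_{\{\Delta_{k+1}>s\}}\rangle\le Ce^{-s/C}\mathcal E_k$ for all $s$ above a fixed constant. Integrating in $s$, for large $\Lambda$,
$$\langle\Delta_{k+1}^p1_{\{\Delta_{k+1}>\Lambda\}}\rangle\le\omega(\Lambda)\,\mathcal E_k,\qquad\omega(\Lambda)\to0\text{ as }\Lambda\to\infty.\tag{18}$$

Fix $\Lambda$ so large that Lemma A yields $\mathcal E_{k+1}\le C\langle\mathcal R_{k+1}\wedge1\rangle+\frac14\mathcal E_k$. Apply (L) to $X^{u_{k+2}}$ with small $\eta$, and use (15) and (17). For some $M$,
$$\mathcal E_{k+1}\le M(\mathcal E_{k+1}-\mathcal E_{k+2})+\tfrac14\mathcal E_{k+2}+\tfrac14\mathcal E_k .$$
By monotonicity, $\mathcal E_{k+2}\le M(\mathcal E_k-\mathcal E_{k+2})+\frac12\mathcal E_k$. That is,
$$\mathcal E_{k+2}\le\frac{M+1/2}{M+1}\,\mathcal E_k .$$
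By (15) and (18), $\langle\Delta_{k+1}+\Delta_{k+1}^p\rangle\le C\mathcal E_k$. Also $\mathcal E_0\le\|e_0\|_\infty$ for every weight. The remaining claims follow from (H2) and (14), after increasing $q$. ∎

**Proof of (c).** Apply Theorem 2 with the constant reference coefficient $(0,\mathrm{Id})$ and the trivial bound $I(X)\le C$. Optimizing in $\eta$ gives, for $0\le f\le1$,
$$X[f]\le C\langle f\rangle^{1/p},\qquad\langle f\rangle\le CX[f]^{1/(1+\kappa)} .$$
Inequality (16) did not use (H2). With $m=p(1+\kappa)$, it combines with (17) to give
$$\mathcal E_k\le C\langle\mathcal R_k\wedge1\rangle^{1/p}\le C(\mathcal E_k-\mathcal E_{k+1})^{1/m}.$$
Thus $\mathcal E_k^{1-m}$ increases by at least a fixed amount at each step, and $\mathcal E_k\le Ck^{-1/(m-1)}$. Finally, (14) and (13) give $e_k(t,y)^p\le C\langle\Delta_k\rangle\le C\mathcal E_k^{1/(1+\kappa)}$. ∎

## 6. Discounted problems

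Let the data and policies be independent of time, and replace $\partial_t$ by $-\lambda$ in Section 2, for any $\lambda>0$. Use the weights $\rho\propto\exp(-\varepsilon\sqrt{1+|x-y|^2})$, with $\varepsilon\le1/2$ chosen below. Put $\langle f\rangle=\int f\rho$ and $\mathcal E(u)=\langle V-V^u\rangle$. Define $X[f]$ and $I(X)$ by integrating against $e^{-\lambda s}ds$ on $[0,\infty)$.

Inequality (L) follows from Theorem 2 with $T=1$. For (U), scaling and density reduce us to proving
$$X[f]\le C\langle f+f^p\rangle+CI(X)\qquad\text{for }0\le f\in C_c^\infty(\mathbb R^d).\tag{19}$$

Take $w$ from Section 4 with $T=4$ and $h=\zeta(t)f(x)$. Here $\zeta\in C_c^\infty((3/2,4))$ takes values in $[0,1]$ and equals $1$ on $[2,3]$. Then $w\ge0$, and $\partial_tw+\tilde c\cdot\mathcal Dw=0$ for $t\le3/2$. The Krylov–Safonov Harnack inequality [16] and (5) give
$$w(1,y)\le C\inf_{B_1(y)}w(0,\cdot)\le C\int w(0,\cdot)\rho_y\le C\int(f+f^p)\rho_y .$$
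Apply (6) to the part of $X$ on $[n,n+3]$, shifted to $[1,4]$:
$$\mathbb E\int_{n+1}^{n+2}f(X_s)\,ds\le C\int(f+f^p)(x)\,\mathbb E\rho_{X_n}(x)\,dx+\mathbb E\int_n^{n+3}|c_s-c^*|^2ds .$$
Bounded coefficients give $\mathbb E[e^{2\varepsilon|X_n-X_0|}\mid\mathcal F_0]\le Ce^{C\varepsilon n}$. Choose $\varepsilon$ with $C\varepsilon\le\lambda/2$. Then
$$\mathbb E\rho_{X_n}(x)\le C\,\mathbb E\big[e^{-2\varepsilon|x-X_0|}e^{2\varepsilon|X_n-X_0|}\big]\le Ce^{\lambda n/2}\rho(x).$$
Multiply by $e^{-\lambda n}$, sum over $n\ge0$, and use Theorem 2 on $[0,1]$. This proves (19).

Section 5 now applies with the discounted form of (2). The only change is in (14). We use $e^u(y)\le\mathbb E_y\int_0^1\Delta^u\,ds+e^{-\lambda}\|e^u\|_\infty$, which with (3) gives $\|e^u\|_\infty^p\le C\sup_y\langle(\Delta^u)^p\rangle$. ∎

## 7. Adjoint policy iteration

We return to a finite horizon and assume the following.

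**(S)** The set $A\subset\mathbb R^m$ is compact and convex, $c\in\mathcal K_\nu$, and $g,Dg,D^2g\in\mathcal C$. The functions $b,\sigma,\ell$ and their $x$-derivatives up to order two are Hölder in $z$ and Lipschitz in $a$, uniformly. The map $a\mapsto c\cdot\mathcal DV+\ell$ is uniformly strongly concave.

Then (H1) and (H2) hold. The gap $\Delta$ is bounded, convex and Lipschitz in $a$, and $\Delta\ge\mu'|a-u^*|^2$. As in (1), $u^*$ is Hölder.

Let $u$ be a Hölder policy, and put $\mathsf h=\ell+G\cdot b+\operatorname{tr}(Z^\top\sigma)$. The Markov versions $(G^u,P^u)$ of the first and second adjoints in [1] solve
$$(\partial_t+c^u\cdot\mathcal D)G+\mathsf h_x=0,$$
$$(\partial_t+c^u\cdot\mathcal D)P+\mathsf h_{xx}+b_x^\top P+Pb_x+\sum_j\big(\sigma_x^{j\top}P\sigma^j_x+\sigma_x^{j\top}R_j+R_j\sigma_x^j\big)=0,$$
with terminal values $Dg$ and $D^2g$. Here $Z=DG\,\sigma^u$ and $R_j=(\sigma^{u,j}\cdot D)P$. Subscripts $x$ denote derivatives at frozen $(a,G,Z)$, evaluated at $a=u(z)$. This is a linear system with scalar principal part. By Schauder theory it has a unique solution $Y^u=(G^u,P^u)\in\mathcal C$.

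The update $\mathcal A(u)(z)$ of [1] is any measurable maximizer over $A$ of
$$\mathfrak H^u(a)=\ell(a)+G^u\cdot b(a)+\operatorname{tr}\big[\sigma(a)^\top(DG^u-P^u)\sigma^u\big]+\tfrac12\operatorname{tr}\big[\sigma(a)^\top P^u\sigma(a)\big].$$

**Theorem 3.** Assume (S). There are $C,\theta>0$ with the following property. Let $u_k$ be any Hölder policies, let $\beta_k\in(0,1]$, and put
$$\varepsilon_k=\big\langle|u_{k+1}-(1-\beta_k)u_k-\beta_k\mathcal A(u_k)|\big\rangle,\qquad B_k=\sum_{j<k}\beta_j .$$
Then
$$\mathcal E(u_k)+\langle|u_k-u^*|^2\rangle\le Ce^{-\theta B_k}+C\sum_{j<k}e^{-\theta(B_k-B_{j+1})}\varepsilon_j .$$
If every $\varepsilon_k$ is zero, then $\|V-V^{u_k}\|_\infty\le Ce^{-\theta B_k/p}$.

The constants do not depend on the Hölder norms or exponents of the $u_k$. If $\mathfrak H^{u_k}$ is uniformly strongly concave, then $\mathcal A(u_k)$ is Hölder and one may take $\varepsilon_k=0$. Otherwise mollification makes $\varepsilon_k$ arbitrarily small. The terms $\varepsilon_k$ also cover biased sampling and regression errors.

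*Proof.* **Step 1. The adjoints at the optimum.** Write $Y^*=Y^{u^*}$. We use the classical relations [19, Ch. 5]
$$G^*=DV,\qquad M:=D^2V-P^*\ge0 .$$
To recall the reason, freeze the optimal control process from $(t,x)$, and let $J(y)$ be its reward from the initial point $y$. Then $J\le V(t,\cdot)$, with equality at $x$. Itô's formula for the first two variations gives $DJ(x)=G^*(t,x)$ and $D^2J(x)=P^*(t,x)$.

**Step 2. The update is a perturbed proximal step.** Put $\delta=Y^u-Y^*$ and $\mathsf e=|\delta|+|D\delta|$. Completing the square gives
$$\mathfrak H^u(a)=-\Delta(a)-\tfrac12\operatorname{tr}\big[(\sigma(a)-\sigma^u)^\top M(\sigma(a)-\sigma^u)\big]+\Psi(a),$$
where $\Psi$ has Lipschitz constant at most $C\mathsf e$ in $a$.

Compare $\hat a=\mathcal A(u)$ with $u+s(u^*-u)$. Use $0\le M\le C$, the convexity of $\Delta$, and $|a-u^*|^2\le C\Delta(a)$. This gives
$$\Delta(\hat a)\le(1-s+Cs^2)\Delta^u+C\mathsf e\big(\Delta(\hat a)^{1/2}+(\Delta^u)^{1/2}\big).$$
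Fix $s\in(0,1]$ with $Cs\le1/2$. The last term is at most $\frac s8(\Delta(\hat a)+\Delta^u)+C\mathsf e^2$. Put $\theta=s/8$. Since $\Delta$ is bounded, we obtain
$$\Delta(\hat a)\le(1-2\theta)\Delta^u+C_1(\mathsf e^2\wedge1).\tag{20}$$

**Step 3. The adjoint error under the current policy.** Subtract the systems for $Y^u$ and $Y^*$. As $Y^*\in\mathcal C$,
$$|(\partial_t+c^u\cdot\mathcal D)\delta|\le C\big(\mathsf e+(\Delta^u)^{1/2}\big),\qquad\delta(T)=0 .$$
Start $X=X^u$ at time $t$ with law $\rho$. Itô's formula for $e^{\lambda(s-t)}|\delta|^2$ gives
$$X\big[e^{\lambda(s-t)}(\lambda|\delta|^2+2\nu|D\delta|^2)\big]\le CX\big[e^{\lambda(s-t)}|\delta|(\mathsf e+(\Delta^u)^{1/2})\big].$$
By Young's inequality, for all $\lambda$ above a fixed constant,
$$X[\mathsf e^2]\le\frac C\lambda X[e^{\lambda(s-t)}\Delta^u].\tag{21}$$

**Step 4. Transfer to the fixed measure.** Let $\phi(t)=\langle\Delta^u\rangle_t$, with $\phi=0$ after $T$. Since $\mu I(X)\le X[\Delta^u]$, inequality (U) with small $\eta$ gives
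$$\mu I(X)\le X[\Delta^u]\le C\phi(t).\tag{22}$$
Split the right side of (21) at time $t+1/\lambda$. Use (22) on the first part. On the second part use (U) with $\eta=e^{-\lambda T}$. This yields
$$X[\mathsf e^2]\le\frac C\lambda\phi(t)+C_\lambda\phi(t+1/\lambda).$$
By (L) and (22), for every $\eta\in(0,1]$,
$$\langle\mathsf e^2\wedge1\rangle_t\le C\Big(\eta+\frac{\eta^{-\kappa}}\lambda\Big)\phi(t)+C_\lambda\eta^{-\kappa}\phi(t+1/\lambda).$$

Define $\Phi(u)=\sup_te^{\Lambda t}\langle\Delta^u\rangle_t$. Then $e^{\Lambda t}\phi(t+1/\lambda)\le e^{-\Lambda/\lambda}\Phi(u)$. Choose $\eta$ small, then $\lambda$ large, then $\Lambda$ large, all independently of $u$, so that
$$C_1\sup_te^{\Lambda t}\langle\mathsf e^2\wedge1\rangle_t\le\theta\,\Phi(u).$$
Since $\Delta$ is convex and Lipschitz in $a$, inequality (20) now gives
$$\Phi(u_{k+1})\le(1-\theta\beta_k)\Phi(u_k)+C\varepsilon_k .$$
Finally, $\Phi(u_0)\le C$, and (22) gives $\mathcal E(u)+\langle|u-u^*|^2\rangle\le C\Phi(u)$. Iterating proves the first claim. The second follows from (14). ∎

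## 8. The constrained CRRA iteration

The portfolio model of [1, §4] has unbounded coefficients and uses a reduced adjoint, so it needs its own argument. Let $\gamma>1$, $\chi=1-\gamma$, and let $A$ be compact and convex. The reduced problem is
$$dX=[K(\bar x-X)+\chi\Gamma^\top u]\,ds+\sigma\,dW,\qquad\ell(x,a)=r_f+a\cdot(m+Bx)-\tfrac\gamma2a^\top\Sigma a .$$
The matrices are constant, $K$ is positive stable, and $\sigma\sigma^\top$ and $\Sigma$ are positive definite. A policy $u$ has expected utility $e^{f^u}/\chi$ at unit wealth, where
$$f^u(t,x)=\log\mathbb E_{t,x}e^{L},\qquad L=\chi\int_t^T\ell(X_s,u_s)\,ds .$$
The reduced adjoint and the update of [1] are
$$R^u_{\rm OL}=\frac{\mathbb E[e^L\,\Xi]}{\mathbb Ee^L},\qquad\Xi=\chi\int_t^Te^{-K^\top(s-t)}B^\top u_s\,ds,\qquad\mathcal A(u)=\arg\max_{a\in A}\{\ell(x,a)+a\cdot\Gamma R^u_{\rm OL}\}.$$

We use the following facts from [1, Thm. 4.4 and App. B.2]. The optimal $f^*$ is continuous, has linear growth, and lies in $W^{1,2}_{p,\rm loc}$. It solves
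$$\partial_tf^*+\mathcal L_0f^*+N(x,Df^*)=0,\qquad f^*(T)=0,$$
where $\mathcal L_0$ is the Ornstein–Uhlenbeck generator and
$$N(x,q)=\tfrac12|\sigma^\top q|^2+\chi\max_a\{\ell(x,a)+a\cdot\Gamma q\}.$$
Every progressive $A$-valued control satisfies $f^*\le\log\mathbb Ee^L$, with equality for the maximizing feedback $u^*$.

**Theorem 4.** Let $u_0$ be any Borel policy, let $\beta_k\in(0,1]$, and set $u_{k+1}=(1-\beta_k)u_k+\beta_k\mathcal A(u_k)$. For every $\theta\in(0,1)$,
$$(f^{u_k}-f^*)(t,x)+|u_k-u^*|^2(t,x)\le C_\theta(1+|x|)\prod_{j<k}(1-\theta\beta_j).$$
If $\beta_k\equiv1$, the left side is at most $(1+|x|)\,C^{k+1}/k!$.

In particular, Theorem 4.6 of [1] needs neither part of its Assumption 4.5 for convergence of values and policies. The condition $\sum\beta_k=\infty$ suffices.

*Proof.* **Step 1. Freeze the control.** Fix $u$ and $(t,x)$, and put $\varphi(y)=\log\mathbb Ee^{L+y\cdot\Xi}$. Under the same control process, the state started from $x+y$ is $X_s+e^{-K(s-t)}y$. Hence
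$$\varphi(y)\ge f^*(t,x+y),\qquad\varphi(0)=f^u(t,x),\qquad D\varphi(0)=R^u_{\rm OL}(t,x).$$
Since $\Xi$ is uniformly bounded, so are $D\varphi$ and $D^2\varphi$. Taking $u=u^*$ gives $Df^*=R^{u^*}_{\rm OL}$, so $Df^*$ is bounded.

**Step 2. $Df^*$ is Lipschitz in $x$.** Let $P_\tau$ be the Ornstein–Uhlenbeck semigroup. Itô's formula gives $f^*(t)=\int_t^TP_{s-t}N(\cdot,Df^*(s))\,ds$. Also $\|DP_\tau n\|_\infty\le C\tau^{-1/2}\|n\|_\infty$. Fix $y$ and define the bounded function
$$\omega(t)=\sup_x|Df^*(t,x+e^{-Kt}y)-Df^*(t,x)|.$$
As $N$ is Lipschitz for bounded $q$, we get $\omega(t)\le C\int_t^T(s-t)^{-1/2}(|y|+\omega(s))\,ds$. The singular Gronwall lemma gives $\omega\le C|y|$.

**Step 3. The regret controls the adjoint error.** By Steps 1 and 2, for every $y$,
$$0\le f^u-f^*+(R^u_{\rm OL}-Df^*)\cdot y+C|y|^2 .$$
Minimizing in $y$, as in Glaeser's inequality, gives $|R^u_{\rm OL}-Df^*|^2\le C(f^u-f^*)$.

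Now put $\Delta(a)=\ell(u^*)-\ell(a)+(u^*-a)\cdot\Gamma Df^*$. It is convex in $a$, and
$$\mu|a-u^*|^2\le\Delta(a)\le\bar\delta(1+|x|)$$
for some constants $\mu,\bar\delta>0$. The definition of $\mathcal A(u)$ gives $\Delta(\mathcal A(u))\le C|R^u_{\rm OL}-Df^*|\,|\mathcal A(u)-u^*|$. Therefore
$$\Delta(\mathcal A(u))\le C|R^u_{\rm OL}-Df^*|^2\le C(f^u-f^*).\tag{23}$$

**Step 4. A Volterra inequality.** Itô's formula for $f^*$ gives
$$L=f^*(t,x)+\int_t^T(\sigma^\top Df^*)\cdot dW-\tfrac12\int_t^T|\sigma^\top Df^*|^2ds+|\chi|\int_t^T\Delta^u\,ds .$$
By Girsanov's theorem, $f^u-f^*=\log\hat{\mathbb E}\exp(|\chi|\int_t^T\Delta^u ds)$. Under the new measure, $X$ is an Ornstein–Uhlenbeck process with a bounded extra drift. Thus $S=1+\sup_s|X_s|$ satisfies $\log\hat{\mathbb E}e^{|\chi|T\bar\delta S}\le C(1+|x|)$.

Let $\delta^u(t)=\sup_{s\ge t,\,x}\Delta^u(s,x)/(1+|x|)$. Jensen's inequality with the power $(T\bar\delta)^{-1}\int_t^T\delta^u\le1$ gives
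$$f^u-f^*\le C(1+|x|)\int_t^T\delta^u(s)\,ds .\tag{24}$$
By (23), (24) and convexity, $\delta_k=\delta^{u_k}$ satisfies
$$\delta_{k+1}(t)\le(1-\beta_k)\delta_k(t)+C_2\beta_k\int_t^T\delta_k(s)\,ds .$$
With $\Lambda=C_2/(1-\theta)$, the quantity $\sup_te^{\Lambda t}\delta_k(t)$ contracts by the factor $1-\theta\beta_k$. For $\beta_k\equiv1$, induction gives $\delta_k(t)\le\bar\delta\,C_2^k(T-t)^k/k!$. Both claims now follow from (24) and $\mu|u-u^*|^2\le\Delta^u$. ∎

## 9. What remains open

Theorems 1–3 assume uniform ellipticity and bounded dynamics on $\mathbb R^d$, and their constants depend on the dimension. Without (H2), for example for bang-bang problems, we obtain only an algebraic rate, and only when the iterates are regular. We do not know whether the rate is geometric in that case.
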